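\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath,fullpage}
\theoremstyle{definition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{question}{Question}[section]
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\def\Aut{\mathrm{Aut}} \def\Out{\mathrm{Out}} \def\Irr{\mathrm{Irr}} \def\Ind{\mathrm{Ind}}
\def\GL{\mathrm{GL}} \def\SL{\mathrm{SL}} \def\PSL{\mathrm{PSL}} \def\PGL{\mathrm{PGL}}
\def\GU{\mathrm{GU}} \def\PSU{\mathrm{PSU}} \def\Sp{\mathrm{Sp}} \def\PSp{\mathrm{PSp}}
\def\SO{\mathrm{SO}} \def\OO{\mathrm{O}} \def\POm{\mathrm{P}\Omega}
\def\FF{\mathbb{F}} \def\cA{\mathcal{A}} \def\cE{\mathcal{E}} \def\cI{\mathcal{I}} \def\bM{\mathbf{M}}

\begin{document}
\title{Generalized involution models of finite simple groups}
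\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a nonabelian finite simple group has a generalized involution model, in the sense of Bump and Ginzburg, if and only if it is $\PSL_2(q)$ with $q\not\equiv 3 \pmod 4$, the alternating group $A_7$, or the Janko group $J_1$. We also prove a structure theorem for arbitrary finite groups with such a model: apart from finitely many possible exceptions, their nonabelian simple subnormal subgroups are alternating or of the form $\PSL_2(q)$.
\end{abstract}

\section{Introduction}

Let $G$ be a finite group and write $\Gamma_G$ for the sum of its irreducible complex characters. A \emph{model} for $G$ expresses $\Gamma_G$ as a sum of characters induced from linear characters of subgroups. The best known example is the model for the symmetric group found by Klyachko \cite{Kl} and by Inglis, Richardson, and Saxl \cite{IRS}, whose subgroups are the centralizers of involutions.

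Bump and Ginzburg \cite{BG} placed this example in the following setting. Given $\tau\in\Aut(G)$ with $\tau^2=1$, let $\widetilde G=G\cup G\tau$ be the semidirect product of $G$ with a group of order two acting by $\tau$, and put
\[\cI=\{t\in G\tau : t^2=1\}.\]
A \emph{generalized involution model} for $G$ with respect to $\tau$ is a choice of linear characters $\lambda_t$ of the centralizers $C_G(t)$, with $t$ running over representatives of the $G$-classes in $\cI$, such that
\[\sum_t \Ind_{C_G(t)}^G(\lambda_t)=\Gamma_G.\]
These centralizers are the twisted centralizers of \cite{BG,M1}. When $\tau=1$ one speaks of an \emph{involution model}.

The basic problem is to say which groups have such models. Baddeley \cite{B1,B2} solved it for involution models of Weyl groups, and Vinroot \cite{V1} for those of finite Coxeter groups. Marberg \cite{M1} classified the complex reflection groups with generalized involution models, and showed in \cite{M2} that the property passes from $H$ to $H\wr S_n$. Later work treats projective reflection groups \cite{CM} and related models for Coxeter groups \cite{MZ,Z}. Among simple groups, Bump and Ginzburg \cite{BG} and Marberg \cite[Section 3.2]{M2} settled the alternating case: $A_n$ has a generalized involution model exactly when $n\le 7$.

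These classifications all concern groups closely related to symmetric or reflection groups, but there are many other candidates. The obvious necessary condition is $\Gamma_G(1)=|\cI|$. By Vinroot's work \cite{V2}, it holds with $\tau=1$ for every real simple group, and these include infinite families of symplectic and orthogonal groups \cite{TZ}. By Gow's \cite{G1}, it holds for $\GL_n(q)$ with the inverse transpose automorphism. One may therefore ask whether the model for $S_n$ has relatives among the groups of Lie type. We prove that, essentially, it has them only in rank one.

\begin{thmA}
A nonabelian finite simple group has a generalized involution model if and only if it is isomorphic to one of the following:
\begin{enumerate}
\item[(i)] $\PSL_2(q)$ with $q\ge 4$ and $q\not\equiv 3\pmod 4$.
\item[(ii)] The alternating group $A_7$.
\item[(iii)] The Janko group $J_1$.
\end{enumerate}
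It has an involution model exactly in cases (i) and (iii).
\end{thmA}

\begin{thmB}
There is a finite set $\mathcal X$ of sporadic, linear, and unitary simple groups with the following property. If $G$ is any finite group with a generalized involution model, then each nonabelian simple subnormal subgroup of $G$ is alternating, or some $\PSL_2(q)$, or a member of $\mathcal X$. In particular, all but finitely many almost simple groups with a generalized involution model are symmetric groups or have socle $\PSL_2(q)$.
\end{thmB}

We count the Tits group as sporadic. Both infinite families in Theorem B occur in full, since $S_n$ and $\PGL_2(q)$ have involution models. We do not determine the smallest possible set $\mathcal X$. Both theorems rely on the classification of finite simple groups.

Our main tool is an inequality: in a group with a generalized involution model, no element has more square roots in $G\tau$ than there are elements of $\cI$ commuting with it. Section \ref{weights} shows that a weighted form of this inequality descends to simple subnormal subgroups of Lie type. Section \ref{classify} exhibits elements that violate it. The constructions in Section \ref{construct} are elementary, and we do not claim that all of them are new.

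\section{Preliminaries}

Here we fix notation and collect the facts we need about square roots and about groups of Lie type. An \emph{involution} is an element whose square is $1$; the identity is included.

\subsection{Square Roots and Involutions}

Let $H$ be a normal subgroup of some finite group. Call a coset $D$ of $H$ \emph{involutory} if $x^2\in H$ for $x\in D$. We allow $D=H$. For $h\in H$ define
\[r_D(h)=|\{x\in D: x^2=h\}|\qquad\text{and}\qquad i_D(h)=|\{t\in D: t^2=1,\ th=ht\}|.\]
Thus $i_D$ is the permutation character of $H$ on the involutions in $D$. The theorem of Frobenius and Schur, as extended by Kawanaka and Matsuyama \cite{KM}, states that
\begin{equation}\label{KM}
r_D=\sum_{\chi\in\Irr(H)}\epsilon_D(\chi)\chi,\qquad \epsilon_D(\chi)\in\{-1,0,1\},
\end{equation}
where $\epsilon_D(\chi)\ne0$ if and only if the elements of $D$ carry $\chi$ to $\overline\chi$. In particular $r_D(1)\le\Gamma_H(1)$.

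If $h$ has odd order, multiplication by the square root of $h$ in $\langle h\rangle$ maps the involutions in $D$ commuting with $h$ bijectively onto the square roots of $h$ in $D$. Hence
\begin{equation}\label{odd}
r_D(h)=i_D(h)\qquad\text{when $h$ has odd order}.
\end{equation}
This observation is familiar from Robinson's work \cite{R}.

Given linear characters $\lambda_t$ as in the introduction, extend the family to all $t\in\cI$ by conjugation. The sum of the induced characters is then
\[\Lambda(g)=\sum_{t\in\cI,\ tg=gt}\lambda_t(g).\]

\begin{lemma}\label{basic}
The characters $\lambda_t$ form a generalized involution model if and only if $\Gamma_G(1)=|\cI|$ and $\Lambda=r_{G\tau}$. In that case:
\begin{enumerate}
\item[(i)] $\tau$ carries each $\chi\in\Irr(G)$ to $\overline\chi$, and so each conjugacy class to its inverse.
\item[(ii)] Each $\lambda_t$ has order a power of $2$.
\item[(iii)] $r_{G\tau}(g)\le i_{G\tau}(g)$ for all $g\in G$.
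\end{enumerate}
\end{lemma}

\begin{proof}
We have $\Lambda(1)=|\cI|=r_{G\tau}(1)$. By (\ref{KM}), this equals $\Gamma_G(1)$ if and only if all the indicators are $1$, that is, $r_{G\tau}=\Gamma_G$. This gives the criterion and (i). Since $\Lambda(g)$ is a sum of $i_{G\tau}(g)$ roots of unity, we get (iii). By (\ref{odd}), all these roots of unity equal $1$ when $g$ has odd order, which gives (ii).
\end{proof}

\subsection{Groups of Lie Type}\label{lie}

We use standard facts about automorphisms and involution centralizers from \cite{AS,GLS}, and about classical groups from \cite[Chapter 2]{KL}. Every simple group of Lie type has an irreducible character of $2$-defect zero \cite{Mi,Wi}. Such a character vanishes on all elements of even order. In characteristic $2$ the only one is the Steinberg character.

Let $S$ be ${}^3D_4(q)$ or a simple classical group over $\FF_q$ other than $\PSL_2(q)$. Orthogonal groups will have dimension at least $7$, and even dimension if $q$ is even. Regard $S$ as a subgroup of $\cA=\Aut(S)$. Call an automorphism \emph{algebraic} if it is induced by an automorphism of the underlying algebraic group. The algebraic automorphisms form a normal subgroup $\cA_0$ with cyclic quotient. Non-algebraic involutory cosets of $S$ in $\cA$ exist in only two situations:
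\begin{enumerate}
\item[(a)] $q=q_0^2$, and $S$ is untwisted or ${}^3D_4(q)$. All such cosets then lie in $\cA_0\phi$, where $\phi$ is the field automorphism of order two.
\item[(b)] $S=\Sp_4(2^a)$ with $a$ odd. There is then one such coset, and it interchanges the two classes of root involutions.
\end{enumerate}
In case (a), a non-algebraic involution acts on any long root subgroup $\SL_2(q)$ that it normalizes as a Frobenius endomorphism $F_0$ whose square defines that subgroup. Likewise, a non-algebraic involution of $\PSL_n(q)$ is induced by a Frobenius endomorphism $F_0$ of $\SL_n$ whose square defines $\SL_n(q)$.

If $S$ is symplectic or orthogonal, and is not $\Sp_4(2^a)$ or $\POm_8^+(q)$, then $\cA$ is the projective group of semilinear similitudes of the natural module, and $\cA_0$ comes from the linear ones. The group $\POm_8^+(q)$ has three natural modules, permuted by triality. Each of its involutory cosets consists of semilinear similitudes of at least one of them.

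The next lemma is the counting argument behind Shintani descent; compare \cite{G2}.

\begin{lemma}\label{lang}
Let $\bM$ be a connected linear algebraic group with a Frobenius endomorphism $F_0$, and let $F=F_0^2$. If $c$ is central in $\bM$ and fixed by $F_0$, then $yF_0(y)=c$ has exactly $|\bM^F:\bM^{F_0}|$ solutions $y\in\bM^F$.
\end{lemma}

\begin{proof}
By Lang's theorem, each $y\in\bM$ has the form $m^{-1}F_0(m)$ for exactly $|\bM^{F_0}|$ elements $m$. The equation becomes $m^{-1}F(m)=c$, which has $|\bM^F|$ solutions. For each of them $F(y)=c^{-1}yF_0(c)=y$.
\end{proof}

\section{Constructions in Rank One and for $J_1$}\label{construct}

Lemma \ref{basic} lets us verify a model by computing inside involution centralizers.

\begin{proposition}\label{exist}
The groups $\PSL_2(q)$ with $q\ge4$ and $q\not\equiv3\pmod 4$, the groups $\PGL_2(q)$ with $q\ge 5$ odd, and the group $J_1$ have involution models.
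\end{proposition}

\begin{proof}
The well-known character degrees give $\Gamma_G(1)=q^2$ for $\PSL_2(q)$ with $q$ even, $(q^2+q+2)/2$ for $\PSL_2(q)$ with $q\equiv1\pmod 4$, $q^2+1$ for $\PGL_2(q)$ with $q$ odd, and $1464$ for $J_1$. In each case this is the number of involutions. Our characters $\lambda_t$ will have order at most $2$, so by (\ref{odd}) it suffices to check that $\Lambda(h)=r_G(h)$ for $h$ of even order.

Each of the simple groups has one class of elements of order two. Put $\lambda_1=1$. For $t\neq1$, summing over all commuting pairs of elements of order two shows that
\begin{equation}\label{pairs}
\Lambda(t)=\sum_{u\in C_G(t),\ u^2=1}\lambda_t(u).
\end{equation}
If $h$ has even order greater than two, then $C_G(h)$ is cyclic. So $\Lambda(h)=1+\lambda_t(h)$, where $t$ is the element of order two in $\langle h\rangle$.

For $\PSL_2(q)$ with $q$ even, $C_G(t)$ is elementary abelian, and we let $\lambda_t$ be any nontrivial character. For $J_1$ we have $C_G(t)=\langle t\rangle\times A_5$, and we let $\lambda_t$ have kernel $A_5$. In both cases $\Lambda$ vanishes on elements of even order. So does $r_G$, since there are no elements of order four.

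For $\PSL_2(q)$ with $q\equiv1\pmod4$, the centralizer $C_G(t)$ is dihedral, with a cyclic subgroup $T\ni t$ of order $(q-1)/2$. Let $\lambda_t$ extend the character of $T$ of order two. Every element of even order is conjugate to some $h\in T$, and $r_G(h)=1+\lambda_t(h)$. This equals $\Lambda(h)$, even for $h=t$, because the terms of (\ref{pairs}) with $u\notin T$ sum to zero.

Finally let $G=\PGL_2(q)$ with $q$ odd, and let $\lambda_1$ be its linear character of order two. Each $t$ of order two lies in a unique cyclic torus $T$ of order $q\pm1$, which has index two in $C_G(t)$. Put $\lambda_t=1$ if $T$ is split, and otherwise let $\lambda_t$ have kernel $T$. For $h\in T$ of even order we have $r_G(h)=\lambda_1(h)+1$, and this is the contribution of $1$ and $t$ to $\Lambda(h)$. Further terms occur only when $h=t$, one for each $u\in C_G(t)\setminus T$. Half of these elements $u$ are split and have $\lambda_u(t)=1$. The other half have $\lambda_u(t)=-1$.
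\end{proof}

\section{Weights on Outer Automorphisms}\label{weights}

Generalized involution models do not pass to normal subgroups, as $A_8\vartriangleleft S_8$ shows. In this section we isolate a property that does.

Let $S$ be a simple group of Lie type. Fix $\Phi\in\Irr(S)$ of $2$-defect zero, and let $\cE$ be the orbit of $\overline\Phi$ under $\Aut(S)$. The letter $\sigma$ will range over the involutory cosets of $S$ in $\Aut(S)$, with $1$ denoting the coset $S$. Let $p_\sigma$ be the number of $S$-classes of involutions $t\in\sigma$ such that $C_S(t)$ has no subgroup of index two.

A \emph{weight} for $S$ is a family of real numbers $0\le w_\sigma\le1$ such that:
\begin{enumerate}
\item[(W1)] $\sum_\sigma w_\sigma\epsilon_\sigma(\chi)\ge1$ for all $\chi\in\Irr(S)\setminus\cE$.
\item[(W2)] $\sum_\sigma w_\sigma\bigl(r_\sigma(h)-i_\sigma(h)\bigr)\le0$ for all $h\in S$.
\item[(W3)] $\sum_\sigma w_\sigma(p_\sigma-1)\le0$.
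\end{enumerate}

\begin{theorem}\label{reduce}
If $S$ is subnormal in a finite group $G$ with a generalized involution model, then $S$ has a weight. If $G=S$, then it has a weight supported on the coset of $\tau$.
\end{theorem}

\begin{proof}
The conjugates of $S$ in $\widetilde G$ generate a direct product $N=S\times K$, where $K=S_2\times\dots\times S_k$. Transport $\Phi$ to each $S_j$ by some isomorphism, and let $\Psi\in\Irr(K)$ be the product of these characters. It vanishes on elements of even order. For a class function $f$ on $N$, define a class function $f^\Psi$ on $S$ by
\[\langle f^\Psi,\chi\rangle=\langle f,\chi\otimes\Psi\rangle\qquad\text{for }\chi\in\Irr(S).\]
Let $D$ range over the involutory cosets of $N$ in $G\tau$, and let $\Lambda_D$ be the part of $\Lambda|_N$ coming from $t\in\cI\cap D$. By Lemma \ref{basic},
\begin{equation}\label{sumD}
\Gamma_G|_N=\sum_D r_D=\sum_D\Lambda_D.
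\end{equation}

Suppose first that $D$ interchanges $S$ with some $S_j$. If $\epsilon_D(\chi\otimes\Psi)\ne0$, then $\chi\in\cE$. If $t\in\cI\cap D$, then $C_N(t)$ contains a diagonal copy of $S$ in $S\times S_j$, and $\lambda_t$ is trivial on this perfect subgroup. Hence $\chi\otimes\Psi$ can occur in $\Lambda_D$ only if $\chi\in\cE$. So both $r_D^\Psi$ and $\Lambda_D^\Psi$ lie in the span of $\cE$.

Suppose next that $D$ normalizes $S$. It induces a coset $\sigma$ in $\Aut(S)$ and an involutory coset $D'$ of $K$ in $\Aut(K)$. Since $N$ has trivial center, the map $D\to\sigma\times D'$ is a bijection compatible with squaring. Thus $r_D^\Psi=\epsilon_{D'}(\Psi)\,r_\sigma$. Also, $\Lambda_D$ is a sum of characters
\[\Ind_{C_S(t_1)}^S(\lambda')\otimes\Ind_{C_K(t_2)}^K(\lambda''),\]
one for each pair of classes of involutions $t_1\in\sigma$ and $t_2\in D'$. As $\lambda''$ is trivial on elements of odd order, the multiplicity of $\Psi$ in the second factor does not depend on $\lambda''$. By (\ref{odd}), the sum of these multiplicities over the classes of $t_2$ is
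\[\langle i_{D'},\Psi\rangle=\langle r_{D'},\Psi\rangle=\epsilon_{D'}(\Psi).\]
So $\epsilon_{D'}(\Psi)$ is $0$ or $1$. In the first case $\Lambda_D^\Psi=0$. In the second, $\Lambda_D^\Psi$ is a sum of characters $\Ind_{C_S(t_1)}^S(\lambda')$, one for each class of involutions $t_1\in\sigma$.

Let $v_\sigma$ be the number of cosets $D$ that normalize $S$, induce $\sigma$, and have $\epsilon_{D'}(\Psi)=1$. Modulo the span of $\cE$, equation (\ref{sumD}) gives
\begin{equation}\label{cong}
(\Gamma_G|_N)^\Psi\equiv\sum_\sigma v_\sigma r_\sigma\equiv\Lambda'.
\end{equation}
Here $\Lambda'$ has, for each $\sigma$ and each class of involutions $t\in\sigma$, exactly $v_\sigma$ summands induced from linear characters of $C_S(t)$ of $2$-power order. Evaluating (\ref{cong}) at an element $h$ of even order proves (W2) for the numbers $v_\sigma$; for odd order it follows from (\ref{odd}). Taking the multiplicity of the trivial character gives $\sum v_\sigma\ge\sum v_\sigma p_\sigma$, which is (W3).

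It remains to normalize. Let $C=C_G(S)$, which contains $K$, and put $b=\langle\Gamma_C|_K,\Psi\rangle\ge1$. Every irreducible character of $S\times C$ occurs in the restriction of $\Gamma_G$. Therefore (\ref{cong}) gives
\[\sum_\sigma v_\sigma\epsilon_\sigma(\chi)=\langle\Gamma_G|_N,\chi\otimes\Psi\rangle\ge b\qquad\text{for }\chi\notin\cE.\]
If $v_\sigma>0$, the elements of $G\tau$ that normalize $S$ and induce elements of $\sigma$ form one coset of $S\times C$. Modulo $S$, this is an involutory coset $E$ of $C$, and $r_E|_K$ is the sum of the functions $r_{D'}$ over the cosets $D$ inducing $\sigma$. Hence $v_\sigma=\langle r_E|_K,\Psi\rangle\le b$ by (\ref{KM}). So $w_\sigma=v_\sigma/b$ is a weight. If $G=S$ there is only one coset $D$.
\end{proof}

Call $\sigma$ \emph{excluded} if $w_\sigma=0$ for every weight. Conjugation by $\Aut(S)$ permutes the weights, so conjugates of excluded cosets are excluded. We will apply (W2) in the following form.

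\begin{lemma}\label{exclude}
Suppose $h\in S$ satisfies $r_\sigma(h)\ge i_\sigma(h)$ for every $\sigma$ that is not excluded. Then every $\sigma$ with $r_\sigma(h)>i_\sigma(h)$ is excluded. \qed
\end{lemma}

\section{Classifying Generalized Involution Models}\label{classify}

We now go through the groups of Lie type, and then assemble the proofs of Theorems A and B.

\subsection{Observations and Reductions}

Most exceptional groups are ruled out by their character fields.

\begin{lemma}\label{exceptional}
Let $S$ be a simple group of exceptional Lie type other than ${}^3D_4(q)$. Then $S$ is not subnormal in any group with a generalized involution model.
\end{lemma}

\begin{proof}
Suppose it is, and let $N=S\times K$ as above. Given a nontrivial $\chi\in\Irr(S)$, apply Lemma \ref{basic}(i) and Clifford's theorem to an irreducible character of $G$ lying over $\chi\otimes1$. We find that $\chi$ and $\overline\chi$ are conjugate under $\Aut(S)$.

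The Suzuki and Ree groups have outer automorphism groups of odd order, so they would have to be real. They are not \cite{TZ}. The other groups have the cuspidal unipotent characters
\[G_2[\theta],\quad F_4[\theta],\quad E_6[\theta],\quad {}^2E_6[\theta],\quad E_7[\xi],\quad E_8[\theta].\]
These give irreducible characters of $S$ that are not real-valued \cite{Ge} and are fixed by $\Aut(S)$ \cite[Theorem 2.5]{Ma}. This is a contradiction.
\end{proof}

From now until Section \ref{final}, the group $S$ is as in Section \ref{lie}.

\begin{lemma}\label{algebraic}
Every weight satisfies $\sum_{\sigma\subset\cA_0}w_\sigma\ge1$. Hence $S$ has no weight if all algebraic cosets are excluded.
\end{lemma}

\begin{proof}
If there are no non-algebraic involutory cosets, apply (W1) to the trivial character. Otherwise we will find a union of classes $Y=Y^{-1}$ that all such cosets carry to the same set $Y'\ne Y$. In case (b) of Section \ref{lie}, take a class of root involutions.

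In case (a), let $Y$ be the $\cA_0$-class of an element $y$ of order $q+1$ in a long root subgroup $\SL_2(q)$. The eigenvalues of $y$ on the Lie algebra, other than $1$, are $\beta^{\pm2}$ with multiplicity one and $\beta^{\pm1}$ with multiplicity at least two, where $\beta$ has order $q+1$. Algebraic automorphisms preserve this multiset, while $\phi$ replaces $\beta^{\pm1}$ by $\beta^{\pm q_0}$. Since $\beta^{q_0}\ne\beta^{\pm1}$, we have $Y'\ne Y$.

Choose $\chi\in\Irr(S)$ whose sums over $Y$ and $Y'$ differ. Then $\chi\notin\cE$, because for odd $q$ the elements of $Y$ have even order, and for even $q$ the Steinberg character is $\cA$-invariant. The characters $\chi$ and $\overline\chi$ have the same sum over $Y$. So $\epsilon_\sigma(\chi)=0$ for all non-algebraic $\sigma$, and (W1) gives the result.
\end{proof}

Our next lemma uses the fact that $-1$ has many square roots in $\SL_2(q)$.

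\begin{lemma}\label{quaternion}
Let $q$ be odd, and let $L\cong\SL_2(q)$ be a long root subgroup of $S$ with center $\langle z\rangle$. Let $h=zg$, where $g\in C_S(L)$ has odd order. Suppose that $L$ is normal in $C_\cA(h)$ and that every algebraic involution in $C_\cA(h)$ centralizes $L$. Then every algebraic coset with $i_\sigma(h)>0$ is excluded.
\end{lemma}

\begin{proof}
Multiplying a square root of $z$ in $C_\cA(h)$ by the square root of $g$ in $\langle g\rangle$ gives a square root of $h$ in the same coset of $S$. So it suffices to compare the square roots of $1$ and of $z$ in each coset $Lt$, where $t\in C_\cA(h)$ is an involution. If $t$ is algebraic, there are $2$ of the former and $q(q\pm1)\ge6$ of the latter. If it is not, the two numbers are equal by Lemma \ref{lang}. Now apply Lemma \ref{exclude}.
\end{proof}

\subsection{Symplectic, Orthogonal, and Triality Groups}

\begin{proposition}\label{oddq}
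If $q$ is odd and $S$ is symplectic, orthogonal, or ${}^3D_4(q)$, then $S$ has no weight.
\end{proposition}

\begin{proof}
We exclude all algebraic cosets.

\medskip\noindent\emph{Triality groups.}
The only algebraic involutory coset is $S$. The centralizer in $S$ of an element $z$ of order two is $(\SL_2(q)\circ\SL_2(q^3)).2$, where the outer elements induce diagonal automorphisms on both factors. Let $L$ be the first factor and let $g\ne1$ be unipotent in the second. Then $C_S(zg)$ is the direct product of $L$ and a group of odd order, so Lemma \ref{quaternion} applies.

\medskip\noindent\emph{Notation for the classical groups.}
Let $X$ be a symplectic plane over $\FF_q$, and let $u\ne1$ be unipotent in $\SL(X)$. Choose $\xi\in\GL(X)$ whose image generates a torus of $\PGL_2(q)$ of order $q\pm1\equiv0\pmod4$. Then $\mu=\det\xi$ is a nonsquare. The element $\xi'=\xi^2/\mu$ has eigenvalues $\zeta^{\pm1}$, where $\zeta$ has the same order as the torus. Also fix $y\in\GL(X)$ with $\det y=\mu$ and $y^2=-\mu$. We use two facts.
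\begin{enumerate}
\item[(1)] If $a\in\GL(X)$ commutes with $\xi'$ and $a^2$ is scalar, then $\det a$ is a square. Indeed, the image of $a$ is an involution in the torus, and so is a square there.
\item[(2)] If $q=q_0^2$, then $\zeta$ and $-\zeta$ both generate $\FF_q^\times$. Hence no $\phi$-semilinear map commutes with a linear map whose eigenvalues other than $\pm1$ are exactly $\zeta^{\pm1}$, or exactly $-\zeta^{\pm1}$.
\end{enumerate}
We represent automorphisms by semilinear similitudes of the natural module $V$. Such a map commutes with an isometry $h$ in $\cA$ when it conjugates $h$ to $\pm h$. For each element below, the sign must be $+$, because no semilinear similitude can interchange the generalized eigenspaces for $1$ and $-1$ compatibly with the Jordan structure. In all but one case, treated separately, their dimensions or Jordan types already differ.

\medskip\noindent\emph{Symplectic groups.}
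Write $V=X\perp V_2$, and let $L=\SL(X)$ and $h=(-1)\oplus g_2$, where $g_2\in\Sp(V_2)$ is a single unipotent Jordan block. A linear similitude $t$ that commutes with $h$ and has scalar square is scalar on $V_2$. After rescaling it is an isometry with $t^2=1$, so it is $\pm1$ on $X$. Lemma \ref{quaternion} excludes the trivial coset.

The other algebraic coset $\delta$ contains $x=\xi\oplus y\oplus\dots\oplus y$. The square of $x$ in $S$ is $h'=\xi'\oplus(-1)$. By (1) and (2), every involution of $\cA$ commuting with $h'$ lies in $S$. Since $r_\delta(h')>0$, Lemma \ref{exclude} excludes $\delta$.

\medskip\noindent\emph{Orthogonal groups: cosets of isometries.}
Let $m=\dim V$, and set aside $\POm_8^+(q)$ for now. Write $V=V_1\perp V_2$ with $V_1=X\otimes X$. The similitudes of $V_1$ commuting with $1\otimes u$ are the maps $a\otimes b$, where $a\in\GL(X)$ and $b$ is unipotent and commutes with $u$. Such a map has multiplier $\det a$, and it lies in $\Omega(V_1)$ if $\det a=1$. Put
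\[L=\SL(X)\otimes1\qquad\text{and}\qquad h=(-1\otimes u)\oplus g_2,\]
where $g_2=1$ if $m$ is odd, and $g_2\in\Omega(V_2)$ is unipotent of Jordan type $(3,1^{m-7})$ if $m$ is even. Then $L$ is normal in $C_\cA(h)$.

Let $t$ be a linear similitude that commutes with $h$ and has scalar square. We can rescale $t$ to an isometry with $t^2=1$. For odd $m$ this follows by taking determinants. For even $m$, note that $t$ acts on the line $V_2/\ker(g_2-1)^2$, which carries the nondegenerate form $(v,(g_2-1)^2v)$, and divide $t$ by its eigenvalue there. It follows that $t=\pm1$ on $V_1$, so Lemma \ref{quaternion} applies.

The centralizer of $h$ contains $\OO(V_3)$ for a nondegenerate subspace $V_3\subset V_2$, of dimension $m-4$ if $m$ is odd and $m-7$ if $m$ is even. If $m\ne8$, then $\dim V_3\ge3$, and $\OO(V_3)$ has involutions of every determinant and spinor norm. If $m=8$, then $V_3$ is a line, which we may choose with either discriminant, and in minus type $S$ has index two in $\mathrm{PO}(V)$. Thus all cosets of isometries are excluded. For odd $m$ there are no other algebraic cosets.

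\medskip\noindent\emph{Orthogonal groups: nonsquare multipliers.}
Let $m$ be even. Any nondegenerate plane is a quadratic algebra with a multiple of its norm form. It has an improper similitude $v\mapsto\alpha\overline v$ with multiplier $\mu$ and square $\mu$. If its discriminant is a nonsquare, it also has a proper similitude $v\mapsto\alpha v$ with multiplier $\mu$ and square $-\mu$.

Split $V_2$ into planes, let $x_2$ be of the first kind on each, and put
\[x=(\xi\otimes u)\oplus x_2,\qquad h'=x^2/\mu=(\xi'\otimes u^2)\oplus1\in\Omega(V).\]
By (1) and (2), every involution of $\cA$ commuting with $h'$ is induced by an isometry. So the coset of $x$ is excluded.

If $V$ has square discriminant, then $\cA_0/S$ is dihedral of order $8$. Its two involutions with nonsquare multiplier are conjugate, and we are done. Otherwise $\cA_0/S$ has order $4$, and one coset remains. To reach it, change $x_2$ to the second kind on one plane of nonsquare discriminant. Then $h'$ is $-1$ on this plane and $1$ on its complement in $V_2$. These two spaces are not similar, since the complement has square discriminant. So the same argument applies.

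\medskip\noindent\emph{The groups $\POm_8^+(q)$.}
Here $V_2=X\otimes X$ as well, so $S$ contains a central product of four copies of $\SL(X)$. These are permuted by $C_\cA(z)$. The three natural modules correspond to the three ways of pairing them off.

The element $h$ above is $(-1,u_2,u_3,u_4)$ with each $u_j\ne1$ unipotent. It has the same form on all three modules, and $L$ is the only factor that it centralizes. Hence Lemma \ref{quaternion} still applies. It excludes the trivial coset and the cosets of reflections, and so also their conjugates.

Since $\cA_0/S\cong S_4$, only the three nontrivial diagonal cosets remain. They are conjugate, and they all consist of similitudes of $V$. One of them contains $x=(\xi\otimes u)\oplus(y\otimes u)$, whose square is $h'=(\xi',u^2,-1,u^2)$. On each natural module the eigenvalues of $h'$ are either $\zeta^{\pm1},-1$ or $-\zeta^{\pm1},1$. By (2), no non-algebraic involution commutes with $h'$. By (1), a similitude of $V$ that induces an involution commuting with $h'$ can be rescaled to an isometry. This isometry commutes with $1\otimes u^2$ on both $V_1$ and $V_2$, so it lies in $\Omega(V)$. Lemma \ref{exclude} now excludes the diagonal cosets.
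\end{proof}

\begin{proposition}\label{evenq}
If $q$ is even and $S$ is symplectic, orthogonal, or ${}^3D_4(q)$, then $S$ has no weight.
\end{proposition}

\begin{proof}
For $S=\Sp_4(q)$ with $q\ge4$, the involutory cosets are $S$ and one non-algebraic coset $\sigma$. The identity and both classes of root involutions have perfect centralizers, the latter of shape $q^3{:}\SL_2(q)$. So $p_1\ge3$, and (W3) gives $2w_1\le w_\sigma\le1$. This contradicts Lemma \ref{algebraic}.

For $S={}^3D_4(q)$, a long root involution has perfect centralizer $q^{1+8}{:}\SL_2(q^3)$, so $p_1\ge2$. The only other involutory coset, if there is one, contains $\phi$, whose centralizer ${}^3D_4(q_0)$ is simple. Thus (W3) gives $w_1=0$, again contradicting Lemma \ref{algebraic}.

In the remaining cases write $V=V_1\perp V_2$, where $V_1$ is a $3$-dimensional unitary space over $\FF_{q^2}$, viewed over $\FF_q$. Let $g$ act as a scalar $\beta$ of order $q+1$ on $V_1$ and trivially on $V_2$. Its centralizer in the isometry group of $V$ is $\GU_3(q)\times B$, where $B$ is the isometry group of $V_2$, and the first factor lies in $S$. If $q=q_0^2$ then $\beta^{q_0}\ne\beta^{\pm1}$, so no $\phi$-semilinear map commutes with $g$.

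Let $z\in\GU_3(q)$ be a transvection, and put $h=zg$. The centralizer of $z$ in $\GU_3(q)$ has a normal Sylow $2$-subgroup $Q$ of order $q^3$. The involutions of $Q$ are the $q$ elements of its center, and the other $q^3-q$ elements have order four. The normalizer of $Q$ is transitive on the elements of order two, so $z$ has $q(q+1)$ square roots in $Q$. Consequently
\[r_\sigma(h)=(q+1)\,i_\sigma(h)>0\]
for each coset $\sigma$ of isometries. Lemma \ref{exclude} excludes all these cosets, provided $S\ne\Omega_8^+(q)$.

For $\Omega_8^+(q)$ we must also consider the other two natural modules. On them $g$ has eigenvalues $\beta^{\pm3/2}$ once and $\beta^{\pm1/2}$ three times. If $q>2$, none of these is $1$, so every automorphism centralizing $g$ preserves $V$. If $q=2$, they are the same as the eigenvalues on $V$, so the displayed formula holds for all three modules. Lemma \ref{exclude} applies in either case, and every algebraic involutory coset is conjugate to a coset of isometries of $V$.
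\end{proof}

\subsection{Linear and Unitary Groups}

Let $S=\PSL_n^\eta(q)$ with $n\ge3$, where $\eta=1$ in the linear case and $\eta=-1$ in the unitary case. We define the unitary group by the identity Gram matrix. Put $H=\PGL_n^\eta(q)$ and $d=|H:S|=\gcd(n,q-\eta)\le n$, and let $\gamma$ be the inverse transpose automorphism. Then $\cA_0=H\cup H\gamma$. We call the cosets of $S$ in $H\gamma$ \emph{graph cosets}; all of them are involutory.

We have $(B\gamma)^2=BB^{-T}$. So $B\gamma$ is an involution exactly when $B$ is symmetric or skew-symmetric. It commutes with the image of a matrix $\hat h$ exactly when $\hat hB\hat h^T$ is a multiple of $B$.

Write $\mathsf J_k$ for a unipotent Jordan block of size $k$. Let $h\in S$ be the image of a matrix $\hat h\in\SL_n^\eta(q)$ with Jordan form
\[(-\mathsf J_2)\oplus1_{n-2}\quad\text{if $q$ is odd},\qquad\qquad \mathsf J_3\oplus1_{n-3}\quad\text{if $q$ is even}.\]
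Below, $c$ and $C$ denote positive absolute constants.

\begin{lemma}\label{lintest}
With this notation:
\begin{enumerate}
\item[(i)] $r_\sigma(h)\ge i_\sigma(h)$ for every non-algebraic $\sigma$.
\item[(ii)] If $q$ is even and $\sigma$ is a graph coset, then $i_\sigma(h)=0$, and $r_\sigma(h)>0$ for some choice of $h$.
\item[(iii)] If $q$ is odd and $k=n-2$, then $h$ can be chosen so that $r_\sigma(h)-i_\sigma(h)\ge c\,q^{k(k+1)/2}/n$ for every graph coset $\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $t\in C_\cA(h)$ be a non-algebraic involution, induced by $F_0$, and let $F=F_0^2$. Then $F_0(\hat h)$ is a multiple of $\hat h$. The eigenvalue of the largest Jordan block shows that $F_0(\hat h)=\hat h$.

Let $\bM$ be the identity component of the centralizer of $\hat h$ in $\SL_n$. It contains $\hat h$: for odd $q$ the centralizer is connected, and for even $q$ the unipotent polynomials in $\hat h$ form a connected group. The image $M$ of $\bM^F$ in $S$ is normal in $C_\cA(h)$.

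The involutions in $Mt$ come from the solutions of $yF_0(y)=s$, where $s$ runs over the $F_0$-fixed scalars in $\bM$. The solutions of $yF_0(y)=s\hat h$ give square roots of $h$ in $Mt$. By Lemma \ref{lang} the two sets of solutions have the same size. Summing over the cosets $Mt$ proves (i).

(ii) Suppose $\hat h$ is a similitude of a nondegenerate symmetric bilinear form. Being unipotent, it is an isometry. Let $\nu=\hat h-1$. Since $\nu^3=0$, we have $\nu^2=\hat h+\hat h^{-1}$. Hence $(\nu^2v,v)=2(\hat hv,v)=0$ for all $v$. But the image of $\nu^2$ is a line whose orthogonal complement is $\ker\nu^2$, so $(\nu^2v,v)\ne0$ whenever $\nu^2v\ne0$. This contradiction shows that $i_\sigma(h)=0$.

Now write $\SL_3^\eta(q)$ so that its unitriangular matrices form a Sylow $2$-subgroup. The standard graph automorphism $\gamma_0$ exchanges the two superdiagonal entries of such a matrix $v$. If we choose $v$ with these entries distinct, then $(v\gamma_0)^2$ is a single Jordan block. Adding an identity block gives an element of $H\gamma$ whose square has the required form. Finally, $\gamma$ inverts the group $H/S$ of odd order, so all graph cosets are conjugate under $H$.

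(iii) Let $J$ be the standard skew-symmetric $2\times2$ matrix, and let $v\ne1$ be unipotent in $\SL_2^\eta(q)$. Then $B_0=vJ$ satisfies $B_0B_0^{-T}=-v^2$. Take $\hat h=(-v^2)\oplus1_k$. The elements $(B_0\oplus B)\gamma$, for symmetric $B\in\GL_k^\eta(q)$, are distinct square roots of $h$. Each graph coset corresponds to $(q-\eta)/d$ values of $\det B$. For each value, consider the $\SL_k^\eta(q)$-orbit of a diagonal matrix with that determinant. We obtain
\[r_\sigma(h)\ge\frac{q-\eta}{d}\cdot\frac{|\SL_k^\eta(q)|}{o_k},\]
where $o_k$ is the largest order of a special orthogonal group $\SO_k^{\pm}(q)$.

Any form for which $\hat h$ is a similitude has multiplier $1$, by comparison of Jordan blocks. If the form is symmetric or skew-symmetric, it is therefore block diagonal. It cannot be symmetric, since an orthogonal plane has no nontrivial unipotent isometry. So the involutions in $H\gamma$ commuting with $h$ are the elements $(J\oplus B)\gamma$ with $B\in\GL_k^\eta(q)$ skew-symmetric.

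There are no such $B$ if $k$ is odd. If $k$ is even, Lang's theorem shows that they form one $\GL_k^\eta(q)$-orbit with stabilizer $\Sp_k(q)$. Their determinants are equidistributed over the squares in a cyclic group of order $q-\eta$. Thus
\[i_\sigma(h)\le\frac{q-\eta}{d}\cdot\frac{2\,|\SL_k^\eta(q)|}{|\Sp_k(q)|}.\]
Since $|\Sp_k(q)|/o_k=q^{k/2}(q^{k/2}-1)\ge6$, we get $i_\sigma(h)\le r_\sigma(h)/3$. The order formulas complete the proof.
\end{proof}

\begin{remark}
The matrix $\hat h$ has a square root in $\GL_n^\eta(q)\gamma$ and preserves no nondegenerate symmetric form. By Lemma \ref{basic}(iii), neither $\GL_n(q)$ nor $\GU_n(q)$ has a generalized involution model with respect to $\gamma$ when $n\ge3$.
\end{remark}

\begin{proposition}\label{linear}
Let $S=\PSL_n^\eta(q)$ be simple, with $n\ge3$.
\begin{enumerate}
\item[(i)] $S$ has no generalized involution model.
\item[(ii)] For all but finitely many pairs $(n,q)$, the group $S$ has no weight.
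\end{enumerate}
\end{proposition}

\begin{proof}
(i) The group $\PSU_4(2)\cong\PSp_4(3)$ is covered by Theorem \ref{reduce} and Proposition \ref{oddq}. In the other cases, let $e\in\{n-1,n\}$ be odd. Zsigmondy's theorem provides a prime $\ell$ modulo which $\eta q$ has order $e$. Take $s\in\SL_e^\eta(q)\subset\SL_n^\eta(q)$ of order $\ell$. Its nontrivial eigenvalues form a single orbit under raising to the power $\eta q$.

Since $\ell\nmid q-\eta$ and $-1$ is not a power of $\eta q$ modulo $\ell$, the image of $s$ is not conjugate to its inverse in $H$. So if $S$ had a model, Lemma \ref{basic}(i) would give $\tau\notin H$. By Theorem \ref{reduce} and Lemma \ref{algebraic}, $\tau$ would lie in a graph coset. Then Lemma \ref{lintest} contradicts Lemma \ref{basic}(iii).

(ii) First let $q$ be even, so that $S$ is the only involutory coset in $H$. The centralizer of a transvection in $\SL_n^\eta(q)$ is a semidirect product $Q\rtimes\GL_{n-2}^\eta(q)$. Here $Q$ is a $2$-group with $Z(Q)=[Q,Q]$. Except for finitely many $(n,q)$, the complement has no subgroup of index two and $Q/Z(Q)$ has no nonzero quotient on which it acts trivially. Then $p_1\ge2$.

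Since $d$ is odd, every other involutory coset is conjugate to that of a standard graph, field, or graph-field automorphism. The centralizer of this automorphism in $S$ is $\Sp_{2\lfloor n/2\rfloor}(q)$, or contains $\PSL_n^\pm(q_0)$ with odd index. So $p_\sigma\ge1$, again with finitely many exceptions. Now (W3) excludes the trivial coset. Lemmas \ref{exclude} and \ref{lintest} then exclude the graph cosets, and Lemma \ref{algebraic} finishes this case.

Now let $q$ be odd. Suppose $w$ is a weight, and let $W$ be the sum of $w_\sigma$ over the graph cosets. We first show that $W\ge1/2$ when $q^n$ is large. For $\chi\in\cE$ we have $\epsilon_\sigma(\chi)=\langle i_\sigma,\chi\rangle\ge0$ by (\ref{odd}). Hence (W1) gives
\begin{equation}\label{degree}
\sum_\sigma w_\sigma r_\sigma(1)\ \ge\ \Gamma_S(1)-\sum_{\chi\in\cE}\chi(1)\ \ge\ \Gamma_S(1)-2n\log_2(q)\,q^{(n^2-1)/2},
\end{equation}
where we have used $|\cE|\le|\Out(S)|\le2n\log_2q$ and $\chi(1)^2\le|S|\le q^{n^2-1}$.

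Counting symmetric matrices shows that some graph coset contains at least $c\,q^{n(n+1)/2-1}/n$ involutions. This number is therefore a lower bound for $\Gamma_S(1)$. On the other hand, $H$ contains at most $Cq^{n^2/2}$ involutions, as one sees by summing the indices of their centralizers. By Lemma \ref{lang}, the same bound holds for the number of non-algebraic involutions.

So the left side of (\ref{degree}) is at most $W\Gamma_S(1)+Cq^{n^2/2}$. Since $n\ge3$, both error terms are $o(\Gamma_S(1))$ as $q^n\to\infty$. The bound on $W$ follows.

Finally, take $h$ as in Lemma \ref{lintest}(iii). The group $C_H(h)$ is the direct product of $\GL_k^\eta(q)$ and a group of order $q$, so it contains at most $Cq^{k^2/2}$ involutions. By (W2) and Lemma \ref{lintest},
\[W\cdot c\,q^{k(k+1)/2}/n\le Cq^{k^2/2}.\]
When $W\ge1/2$, this bounds $q^{(n-2)/2}/n$ by a constant, which leaves finitely many pairs $(n,q)$.
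\end{proof}

\subsection{The Classification}\label{final}

\begin{proof}[Proof of Theorem A]
The listed groups have generalized involution models by Proposition \ref{exist} and, for $A_7$, by \cite{BG}. The group $A_7$ is not real, so it has no involution model.

Conversely, suppose a nonabelian simple group $S$ has a generalized involution model with respect to $\tau$. If $S=A_n$, then $n\le7$ by \cite[Section 3.2]{M2}, and we have $A_5\cong\PSL_2(4)$ and $A_6\cong\PSL_2(9)$. If $S$ is of Lie type, then $S=\PSL_2(q)$ by Theorem \ref{reduce}, Lemma \ref{exceptional}, and Propositions \ref{oddq}, \ref{evenq}, and \ref{linear}.

Suppose $S=\PSL_2(q)$ with $q\equiv3\pmod4$ and $q\ge7$. The nontrivial unipotent elements are not real, and $q$ is not a square. So $\tau$ lies in the coset $\delta=\PGL_2(q)\setminus S$. Let $x\in\delta$ generate a torus of order $q+1$. This torus is the centralizer of $x^2$ in $\PGL_2(q)$, and its involutions lie in $S$. Hence $r_\delta(x^2)>0=i_\delta(x^2)$, contrary to Lemma \ref{basic}(iii).

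Finally let $S$ be sporadic, so that $|\Out(S)|\le2$. For the groups with $|\Out(S)|=2$, the following facts are recorded in the Atlas \cite{Atlas}. In $M_{22}$ and $McL$, an outer automorphism fixes the non-real classes of elements of order $7$ and $11$, respectively. In each of the other groups it interchanges two real classes, whose elements have the order shown:
\[\begin{array}{c|c|c|c|c|c}
M_{12}&J_2,\ J_3,\ HN&HS,\ O'N&Suz,\ Fi_{22},\ {}^2F_4(2)'&He&Fi_{24}'\\ \hline
4&5&8&13&17&29
\end{array}\]
By Lemma \ref{basic}(i), $\tau$ is inner and $S$ is real. So $S$ is $J_1$ or $J_2$ \cite{TZ}. In $J_2$, the identity has a perfect centralizer, and so do the involutions with centralizer $2^{1+4}{:}A_5$. The trivial character would then occur at least twice in the model. Hence $S=J_1$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $\mathcal X$ consist of the sporadic groups and the finitely many exceptions in Proposition \ref{linear}(ii). The first assertion follows from Theorem \ref{reduce}, Lemma \ref{exceptional}, and Propositions \ref{oddq}, \ref{evenq}, and \ref{linear}. For the second, note that each simple group is the socle of only finitely many almost simple groups. If the socle is $A_n$ with $n\ge8$, then the group must be $S_n$ by Theorem A.
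\end{proof}

Two questions remain. The first is a finite problem.

\begin{question}
Is $J_1$ the only member of $\mathcal X$, other than those isomorphic to an alternating group or to some $\PSL_2(q)$, that occurs as a subnormal subgroup of a group with a generalized involution model?
\end{question}

The proof of Lemma \ref{exceptional} applies to all composition factors, but that of Theorem \ref{reduce} does not. On passing to the quotient by a normal $2$-subgroup, one obtains a model whose subgroups need not be full centralizers.

\begin{question}
Does Theorem B remain true for all nonabelian composition factors of $G$?
\end{question}

\end{document}
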